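# Exact parallel simulation of diffusion-limited aggregation on a square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a parallel algorithm for diffusion-limited aggregation (DLA) on a square lattice whose output has exactly the correct distribution. We prove that it grows $N$ particles with $N(\ln N)^{O(1)}$ operations in parallel time $N^{2/3}(\ln N)^{O(1)}$. It therefore has linear speedup, up to logarithms, on as many as $N^{1/3}$ processors. The result holds for every finite aggregation rule and assumes nothing about the fractal dimension. Earlier sublinear parallel times rested on scaling hypotheses or numerical evidence. The proof charges each serious conflict between walkers to an increase in the capacity of the cluster.

---

Diffusion-limited aggregation [1] builds a cluster from random walkers that arrive from far away, one at a time, and stick where they first touch it. Each particle changes the field seen by all later ones. This feedback produces branched patterns, and it also makes the model look inherently sequential.

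Little has been proved about the patterns. Kesten [2] showed that a planar cluster of $N$ particles has radius $O(N^{2/3})$. Losev and Smirnov [3] reproved this from an electrostatic observation of Halsey [4]. Most other knowledge comes from simulation. Loh [5] reduced the sampling errors of square lattice simulations below $10^{-12}$ and grew clusters of $10^8$ particles, and Grebenkov and Beliaev [6] adapted that algorithm to study anisotropy. Its bias is small but nonzero, it adds one particle at a time, and it comes with no proved bound on the running time.

Machta and Greenlaw [7] showed that finding the cluster from given trajectories is P-complete, which is evidence against very fast parallel simulation. Moriarty, Machta, and Greenlaw [8] processed walkers in batches, ending each batch at the first interference. From a scaling hypothesis and a measured exponent they estimated a parallel time of about $N^{0.74}$, using truncated walks and more than $N^3$ processors. Tillberg and Machta [9] assembled the cluster iteratively and found numerically that the number of iterations scales like the depth of the cluster as a tree. To our knowledge, no bound of the form $N^{1-\epsilon}$ on the parallel time has been proved.

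In this paper we prove such a bound, with exponent $2/3$, for an algorithm that has zero bias and nearly linear total work. We borrow batches from Ref. [8], iteration from Ref. [9], and the capacity estimate from Refs. [3,4]. The new ingredient is a pilot batch that locates the heavily visited, or *hot*, sites. Interferences at all other sites form short chains that can be resolved in parallel. A batch has to stop when a hot site joins the cluster, but the capacity limits how often this happens. The results are theoretical, and we report no simulations.

## I. Bottlenecks in existing DLA algorithms

**The model:** An aggregation rule is a finite nonempty set $\mathcal N\subset\mathbb Z^2$. Let $S_0$ be a finite nonempty set of marked sites. Particle $n+1$ performs a simple random walk from infinity, stops at the first site $X_{n+1}$ of $S_n$ that it visits, and marks new sites:
$$S_{n+1}=S_n\cup(X_{n+1}+\mathcal N).$$
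Taking $\mathcal N$ to be the four nearest neighbors of the origin and $S_0=\{0\}\cup\mathcal N$ gives Witten–Sander DLA. The 2-, 3-, and 8-neighbor rules of Ref. [5] are also of this form. As in that paper, frozen and sticky sites are not distinguished.

We write $|\cdot|$ for the Euclidean norm, $\operatorname{dist}$ for distance in the maximum norm, and $A^s=\{y:\operatorname{dist}(y,A)\le s\}$. Let $\nu$ be the number of elements of $\mathcal N$, and let $\rho\ge1$ be an integer bounding their maximum norms. Positive constants $c,C$ depend only on $\mathcal N$ and $S_0$. We take $N\ge2$, and $\tilde O$ hides fixed powers of $\ln N$.

**The cost of a simulation:** We use a parallel random-access machine with concurrent reads, words of $O(\ln N)$ bits, and fair random bits. The *work* is the total number of operations, including those spent on high-precision arithmetic. We rely on two standard facts [10]. Sorting and prefix sums take nearly linear work and polylogarithmic time. Also, an algorithm with work $W$ and parallel time $T$ runs on $P$ processors in time $\tilde O(W/P+T)$.

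**Two obstacles:**

1. Approximate launching distributions, finite killing circles, and fixed-precision tables all leave some bias. We remove it in Secs. III and IV.
2. Walkers that are run simultaneously interfere, because one may cross a site that an earlier one should already have marked. This is the main difficulty, and we treat it in Sec. V.

## II. Electrostatics of a growing cluster

**Green functions:** Let $\Delta f(x)=\frac14\sum_{y\sim x}f(y)-f(x)$. The potential kernel $a$, which is four times the resistance Green function of Ref. [5], satisfies $a(0)=0$, $\Delta a=\delta_0$, and
$$a(x)=\frac2\pi\ln|x|+\kappa+O(|x|^{-2})\tag{1}$$
for a constant $\kappa$.

Let $A$ be finite and nonempty. For a walk started at $x$, let $H_A(x,y)$ be the probability that its first site in $A$ is $y$. Let $G_A(x,y)$ be its expected number of visits to $y$ before it reaches $A$. We use the following standard facts [11,12]. Both quantities have limits as $x\to\infty$, denoted $H_A(y)=H_A(\infty,y)$ and $g_A(y)=G_A(\infty,y)$. For finite $x$ the function $G_A(x,\cdot)$ is bounded, whereas
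$$g_A(y)=a(y)-\operatorname{cap}A+o(1)\qquad(y\to\infty).$$
Here $\operatorname{cap}A=\sum_zH_A(z)\,a(z-z_0)$ for any $z_0\in A$. With the convention $\delta_\infty=0$,
$$\Delta_yG_A(x,y)=H_A(x,y)-\delta_x(y).\tag{2}$$
Since $S_N$ has diameter $O(N)$, every possible cluster satisfies
$$0\le\operatorname{cap}S_0,\qquad \operatorname{cap}S_N\le C\ln N.\tag{3}$$

**The price of marking a site:** For $y\notin A$, let $q_A(y)=H_{A\cup\{y\}}(y)$. This is the probability that a walker from infinity visits $y$ before $A$. The next lemma is the form of Halsey's relation [3,4] that we need.

**Lemma 1.** *Capacity is increasing in the set. If $A\subset A'$ and $y\in A'\setminus A$, then $\operatorname{cap}A'-\operatorname{cap}A\ge q_A(y)^2$.*

*Proof.* For $A\subset B$, the function $g_A-g_B$ is bounded, harmonic off $B$, and equal to $g_A$ on $B$. By recurrence its value at $x$ is $\sum_zH_B(x,z)g_A(z)$. Letting $x\to\infty$ gives
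$$\operatorname{cap}B-\operatorname{cap}A=\sum_zH_B(z)g_A(z)\ge0 .$$
For $B=A\cup\{y\}$ the sum is $q_A(y)g_A(y)$. An expected number of visits is at least the probability of a visit, so $g_A(y)\ge q_A(y)$. Finally, $\operatorname{cap}A'\ge\operatorname{cap}B$. ∎

**Walkers near the cluster:** We also need two estimates that hold for sets of any shape.

**Lemma 2.** *For every integer $s\ge2$, every $x$, and every $y\in A^s\setminus A$,*
$$\sum_{z\in A^s}G_A(x,z)\le Cs^2\ln s,\qquad q_A(y)\le Cs^4\ln s\,\max_zH_A(z).$$

*Proof.* Start a walk in $A^s$ and choose $z_0\in A$ within distance $s$ of it. By the local central limit theorem, the expected number of visits to $z_0$ in the first $4s^2$ steps is at least $c$. Given that there is a visit, it is at most $C\ln s$. So the walk reaches $A$ within $4s^2$ steps with probability at least $c/\ln s$.

Begin a trial of $4s^2$ steps whenever the walk is in $A^s$ and no trial is running. The expected number of trials before $A$ is reached is $O(\ln s)$, which gives the first bound.

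A walker from infinity visits $y$ before $A$, and then reaches $A$ within $4s^2$ further steps, with probability at least $c\,q_A(y)/\ln s$. It then stops at one of $O(s^4)$ sites near $y$. This gives the second bound. ∎

## III. Eliminating residual bias using exact moves

In the continuum, a walker can be moved to a surrounding circle [13], or returned from far away [14], without changing where it will stick. We need lattice versions of these moves. We obtain them by choosing a potential first and reading off its charge distribution.

**Lemma 3.** *Let $x\in\mathbb Z^2\cup\{\infty\}$ and $\varphi:\mathbb Z^2\to[0,\infty)$. Suppose that $\varphi$ is bounded if $x$ is finite, and that $\varphi-a$ is bounded if $x=\infty$. Suppose that $\sigma=\Delta\varphi+\delta_x$ is nonnegative with finite support. Then for every finite nonempty $A$ on which $\varphi$ vanishes,*
$$G_A(x,\cdot)-\sum_y\sigma(y)G_A(y,\cdot)=\varphi,\tag{4}$$
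$$H_A(x,\cdot)=\sum_y\sigma(y)H_A(y,\cdot).\tag{5}$$
*In particular, $\sigma$ is a probability distribution.*

*Proof.* The difference between the two sides of Eq. (4) is bounded and vanishes on $A$. By Eq. (2) it is harmonic off $A$, so it is zero by recurrence. Applying $\Delta$ to Eq. (4) and using Eq. (2) gives Eq. (5). Summing Eq. (5) gives $\sum_y\sigma(y)=1$. ∎

A *move* from $x$ replaces $x$ by a sample from $\sigma$. An ordinary *step* is the move with $\varphi=\delta_x$.

**Jumps and returns:** Define a convex function $f$ by
$$f(t)=0\ \ (t\le0),\qquad f(t)=t^2/2\ \ (0\le t\le1),\qquad f(t)=t-\tfrac12\ \ (t\ge1).$$
Our other moves have $\varphi=f(u)$. Let $b$ and $L$ be powers of two, and let $e_1=(1,0)$.

- A *jump of size $b$* from $x$ uses $u(y)=a(\tfrac b2e_1)-a(y-x)$.
- A *return* from a site with $|x|\ge100L$ uses $u(y)=a(y)-a(2Le_1)+a(x)-a(y-x)$.
- A *launch* is a return from $x=\infty$, with the last two terms omitted.

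The launch is an exact counterpart of the fuzzy annulus of Ref. [5]. The return replaces the killing circle.

**Lemma 4.** *There are absolute constants $b_0,L_0,C_0$, with $b_0$ a power of two, such that for $b\ge b_0$ and $L\ge L_0$ these moves satisfy the hypotheses of Lemma 3 and have the following properties.*

1. *For a jump, $\varphi$ and $\sigma$ are supported in $|y-x|<b$, with $\sum_y\varphi(y)\ge cb^2$ and $\sigma\le C_0/b^2$.*
2. *For a return or launch, $\varphi$ vanishes on $|y|\le L$, and $\sigma$ is supported in $|y|<21L$, with $\sigma\le C_0/L^2$.*

*Proof.* At a site $y$ where $\Delta u=0$,
$$\Delta\varphi(y)=\frac14\sum_{z\sim y}\Big[f(u(z))-f(u(y))-f'(u(y))\big(u(z)-u(y)\big)\Big].$$
Since $f'$ is nondecreasing and 1-Lipschitz,
$$0\le\Delta\varphi(y)\le\tfrac12\max_{z\sim y}\big(u(z)-u(y)\big)^2.\tag{6}$$

For a jump, $\Delta u=-\delta_x$. As $b\to\infty$, Eq. (1) gives
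$$u\le\tfrac2\pi\ln\tfrac12+o(1)<0\quad\text{for }|y-x|\ge b-1,$$
$$u\ge\tfrac2\pi\ln6-o(1)>1\quad\text{for }|y-x|\le b/12+1.$$
On the inner disk $\varphi=u-\frac12\ge\frac12$. Hence $\sum\varphi\ge cb^2$, and $\sigma$ vanishes unless $b/12<|y-x|<b$. In this annulus, Eq. (1) shows that $u$ differs by $O(1/b)$ between neighbors, and Eq. (6) applies.

For a return or launch, $\Delta u=\delta_0-\delta_x$. Use Eq. (1) together with $|x|-|y|\le|y-x|\le|x|+|y|$. Uniformly in $x$ as $L\to\infty$,
$$u\le\tfrac2\pi\ln\tfrac{50}{99}+o(1)<0\quad\text{for }|y|\le L+1,$$
$$u\ge\tfrac2\pi\ln\tfrac{25}{3}-o(1)>1\quad\text{for }|y|\ge20L.$$
Hence $\sigma$ vanishes unless $L<|y|<21L$. There $u$ differs by $O(1/L)$ between neighbors, and Eq. (6) applies again. The boundedness conditions follow from Eq. (1). ∎

**Sampling without roundoff:** For a jump, propose $y$ uniformly from $x+[-b,b)^2$ and accept it with probability $b^2\sigma(y)/C_0$. For a return or launch, propose from $[-32L,32L)^2$ and accept with probability $L^2\sigma(y)/C_0$. In both cases a proposal succeeds with constant probability.

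We decide acceptance by the usual lazy comparison [15]. At stage $j$, reveal $j$ bits of a uniform random number and compute the acceptance probability to within $2^{-j}$. Stop when the comparison is settled. The decision is exact, and it remains open after stage $j$ with probability $O(2^{-j})$. All coordinates below are $O(N)$, so by the Appendix stage $j$ costs a polynomial in $j+\ln N$.

## IV. Accelerating diffusion using traces

Fix
$$k=\lceil10\log_2N\rceil,\qquad r=\rho k .$$
Choose a power of two $L\ge L_0$, with $L=O(N)$, such that every possible set $S_N^r$ lies in $|y|\le L$.

Let $S$ be the current marked set, and call $K=S^r$ its *collar*. Note that $K$ contains $S$. The *trace* of a walker from infinity is the list of its successive visits to $K$, ending with its first visit to $S$. Traces have two useful properties:

- For $S\subset A\subset K$, the first entry lying in $A$ has distribution $H_A$.
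- A site $y\in K\setminus S$ appears in the trace with probability $q_S(y)$.

Thus a trace can be generated before we know how $S$ will grow, provided that the growth stays inside $K$.

**Generating a trace:** Following Refs. [16,5], we use a hierarchy of dyadic $b\times b$ blocks. Call the size $b$ *free* at $x$ if the $3\times3$ array of blocks centered on the block of $x$ misses $K$. If $b$ is free then $\operatorname{dist}(x,K)>b$, and if it is not then $\operatorname{dist}(x,K)<2b$. We store $S$ and $K$ in quadtrees containing only the occupied blocks, so each such test costs $\tilde O(1)$.

Launch a walker. Until its position $x$ is in $S$, repeat the following, recording every position that lies in $K$.

1. If $|x|\ge100L$, make a return.
2. Otherwise, if some size $b\ge b_0$ is free, jump with the largest free size.
3. Otherwise, take a step.

**Lemma 5.** *The recorded list has exactly the distribution of a trace. Uniformly in $S$, there are an integer $\lambda=O(\ln^4N)$ and a constant $c_1$ such that*
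$$\Pr(\text{the list has more than }\lambda\text{ entries})\le2^{-k},$$
$$\Pr\big(\text{its cost exceeds }(t+2\ln N)^{c_1}\big)\le2^{-t}\qquad(t\ge1).$$

*Proof.* We first count moves. Sharper counts are known for the continuum walk on spheres [17], but a crude one suffices here. Put $U_s(x)=\sum_{y\in S^s}G_S(x,y)$. The potential of every move vanishes on $S$. By Eq. (4), a move from a finite site therefore lowers $U_s$ in expectation by $\sum_{y\in S^s}\varphi(y)\ge0$. By Lemma 2, the expected total of these amounts is at most $Cs^2\ln s$, from any starting site.

A step is taken only from $S^{r+2b_0}$. It contributes 1 when $s=r+2b_0$, so the expected number of steps is $O(r^2\ln r)$.

At a jump of size $b$, the size $2b$ is not free, so $\varphi$ is supported in $S^{r+5b}$. The jump contributes at least $cb^2$ when $s=r+5b$. The expected number of jumps of size $b$ is thus $O\big((r+b)^2b^{-2}\ln(r+b)\big)$. Summing over dyadic $b\le101L$ gives $O(r^2\ln r+\ln^2N)$.

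A return is never followed by another return. Altogether, the expected number of moves is $O(\ln^3N)$ from any site. Markov's inequality and the Markov property now give
$$\Pr(\text{more than }Cj\ln^3N\text{ moves})\le2^{-j}\qquad(j=1,2,\dots).$$
Taking $j=k$ gives $\lambda$.

The number of proposals in a move and the number of stages in a comparison also have geometric tails. By union bounds, except with probability $2^{-t}$ there are $O(t\ln^3N)$ moves, and all these numbers are $O(t+\ln N)$. This gives the cost bound.

Finally, the potential of every move from outside $K$, including the launch, vanishes on $K$. By Eq. (5), for each $z$ the value of $H_K(\cdot,z)$ at the walker's position is a bounded martingale until $K$ is entered. Entry occurs almost surely, so the entrance site has the same distribution as for a simple random walk. Inside $K\setminus S$ the algorithm takes ordinary steps. Hence the recorded list has the correct initial distribution and transition probabilities. ∎

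## V. Accelerating aggregation using hot sites

We now describe one *round*. It starts from $S=S_n$, where $n<N$, with a batch size $m\le2N$. Put
$$p=\frac1{4\nu\lambda m},\qquad M=\frac{3k}{p}=\tilde O(m),\qquad m'=\min(m,N-n).$$

**The pilot batch:** Generate $M$ independent traces. Call a site of $K\setminus S$ *hot* if it appears in at least $6k$ of them, and *cold* otherwise. Let $\mathcal C$ be the set of cold sites. The pilot walkers add nothing to the cluster.

**Relaxation:** Generate $m'$ further independent traces $T_1,\dots,T_{m'}$. We compute where these walkers would stop if only cold sites could become marked. That is, we solve
$$Y_j=\text{the first entry of }T_j\text{ in }\ S\cup\Big(\mathcal C\cap\bigcup_{i<j}(Y_i+\mathcal N)\Big).\tag{7}$$
This system is triangular, so it has a unique solution. To find it, initialize each $Y_j$ to the last entry of $T_j$. In one *sweep*, evaluate all the right-hand sides simultaneously. Stop when a sweep changes nothing.

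**Committing a prefix:** Let $J$ be the first index with $Y_J+\mathcal N\not\subset S\cup\mathcal C$, or let $J=m'$ if there is none. Set $X_{n+j}=Y_j$ for $j\le J$, and discard the remaining traces. Walker $J$ is kept, and it marks all of $Y_J+\mathcal N$.

**Lemma 6.** *The event $\{J\ge j\}$ is determined by $S$, the pilot batch, and $T_1,\dots,T_{j-1}$. Given these data, on this event, $X_{n+j}$ has distribution $H_{S_{n+j-1}}$.*

*Proof.* By Eq. (7), $Y_i$ depends only on $S$, the pilot batch, and $T_1,\dots,T_i$. This proves the first claim. If $J\ge j$, then $Y_i+\mathcal N\subset S\cup\mathcal C$ for all $i<j$. The set in Eq. (7) is then exactly $S_{n+j-1}$, and it lies between $S$ and $K$. The trace $T_j$ is independent of the conditioning data, so its first entry in this set has the stated distribution. ∎

Lemma 6 holds even if the pilot batch misjudges which sites are heavily visited. Such a mistake affects only the running time.

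**Chains of interference:** Write $i\to j$ if $i<j$ and $T_j$ meets $\mathcal C\cap(T_i+\mathcal N)$. A *chain* is a sequence $j_0\to j_1\to\cdots$. Call the round *regular* if every hot site has $q_S(y)>p$ and no chain has $k$ arrows. We count chains much as Kesten [2] counted arms.

**Lemma 7.** *For any $S$ and $m$, the round is regular with probability $1-O(N^{-8})$. It always needs at most $m$ sweeps. A regular round needs at most $k$ sweeps, and if $J<m'$ it marks a site $y\in K\setminus S$ with $q_S(y)>p$.*

*Proof.* The number of pilot traces containing $y$ is binomial with mean $Mq_S(y)$, and $Mp=3k$. By the Chernoff bounds, a site with $q_S(y)\le p$ is hot with probability at most $e^{-k}$. Likewise, a site with $q_S(y)\ge4p$ is cold with probability at most $e^{-k}$. The collar has $O(N\ln^2N)$ sites, so with probability $1-O(N^{-8})$ neither mistake occurs. Condition on such a pilot batch.

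If $T_i$ has at most $\lambda$ entries, then $\mathcal C\cap(T_i+\mathcal N)$ has at most $\nu\lambda$ sites. Given the earlier traces, a later trace meets this set with probability at most $4p\nu\lambda=1/m$. Thus fixed indices $j_0<\dots<j_k$ form a chain of traces of length at most $\lambda$ with probability at most $m^{-k}$. Using Lemma 5 for the longer traces,
$$\Pr(\text{some chain has }k\text{ arrows})\le m2^{-k}+\binom m{k+1}m^{-k}\le m2^{-k}+\frac m{(k+1)!}=O(N^{-9}).$$

The update of $Y_j$ depends only on those $Y_i$ with $i\to j$. By induction, $Y_j$ has its final value after $d$ sweeps if no chain ending at $j$ has more than $d$ arrows. One further sweep detects convergence. This gives both bounds on the number of sweeps.

Now suppose that the round is regular and $J<m'$. Then $Y_J+\mathcal N$ contains a site that is either hot or outside $K$. In the second case $\operatorname{dist}(Y_J,S)>\rho(k-1)$. Whenever $Y_j\notin S$, Eq. (7) provides an index $i\to j$ with $Y_j\in Y_i+\mathcal N$, so that
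$$\operatorname{dist}(Y_i,S)\ge\operatorname{dist}(Y_j,S)-\rho .$$
Starting from $J$ we could apply this $k$ times and obtain a chain with $k$ arrows, which is impossible. So the site is hot, and $q_S(y)>p$. ∎

## VI. Exact parallel algorithm for DLA

The complete algorithm uses fresh random bits in every round.

1. Set $n=0$ and $m=1$, and build the quadtrees for $S_0$ and its collar.
2. Generate the $M$ pilot traces in parallel, and identify the hot sites.
3. Generate the $m'$ batch traces in parallel, and solve Eq. (7) by sweeps.
4. Commit walkers $1,\dots,J$, update the quadtrees, and increase $n$ by $J$.
5. If $n=N$, stop.
6. If $J=m$, call the round *full* and double $m$. Otherwise call it *cut* and halve $m$. Go to step 2.

Every round commits at least one particle. A round with $m=1$ is never cut, so $m$ remains a power of two. Since $m$ doubles only after $m$ particles have been committed, $m\le2N$. In a cut round $J<m'$.

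**Cost of a round:** Let $Z$ be the largest cost of generating one of its traces. This also bounds their lengths. Hot sites are found by sorting the pilot entries. In a sweep, we sort the pairs $(Y_i+v,\,i)$ with $v\in\mathcal N$ to find the earliest walker marking each site. Every trace entry then looks itself up, and each trace selects its first qualifying entry. The quadtrees receive $\tilde O(m)$ new sites, which are inserted one level at a time by sorting. Thus a round with $d$ sweeps has
$$\text{parallel time }\tilde O(dZ),\qquad\text{work }\tilde O(m\,dZ^2).\tag{8}$$

## VII. Results

Let $\omega_n=\max_zH_{S_n}(z)$ be the largest growth probability after $n$ particles, and let $\bar\omega_n=\max_{n\le n'<N}\omega_{n'}$.

**Theorem.** *Fix an aggregation rule $\mathcal N$ and a seed $S_0$. The algorithm halts almost surely, and $(X_1,\dots,X_N)$ has exactly the DLA distribution. With probability $1-O(N^{-7})$, the number of rounds is at most*
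$$C\min\Big\{N^{2/3}\ln^3N,\ \ \ln^9N\sum_{n<N}\bar\omega_n\Big\},\tag{9}$$
*and each round takes parallel time $\tilde O(1)$. The total work is $\tilde O(N)$ and the parallel time is $\tilde O(N^{2/3})$, both in expectation and with probability $1-O(N^{-7})$.*

*Proof.* **Exactness:** There are at most $N$ rounds, and each ends almost surely by Lemmas 5 and 7. Reveal the pilot batch at the start of each round, and then reveal the committed traces in order. By Lemma 6, the revealed data determine whether the next particle belongs to the current round or to a new one. In either case its conditional distribution is the harmonic measure of the current marked set. This is the definition of DLA.

**Pairing the rounds:** Let $m_1,\dots,m_B$ be the batch sizes of the cut rounds. Pair each cut round of size $m$ with the latest earlier full round of size $m/2$. Changes of the batch size from $m/2$ to $m$ and from $m$ to $m/2$ alternate, beginning with the former. Hence the partners exist and are distinct. Full rounds commit at most $N$ particles in total, so
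$$\sum_{i=1}^Bm_i\le2N.\tag{10}$$
The final batch size is at most $2N$, so there are at most $B+\log_2(2N)$ full rounds. It follows that there are at most $2B+\log_2N+2$ rounds, and that their batch sizes sum to at most $5N$.

**Charging cuts to capacity:** By Lemma 7, all rounds are regular with probability $1-O(N^{-7})$. Assume that they are. The $i$th cut round then marks a site with $q_S(y)>1/(4\nu\lambda m_i)$. By Lemma 1, it raises the capacity by at least $(4\nu\lambda m_i)^{-2}$. Capacity never decreases, so Eq. (3) gives
$$\sum_{i=1}^Bm_i^{-2}\le16\nu^2\lambda^2\operatorname{cap}S_N\le C\ln^9N.\tag{11}$$
Equation (10) limits the cuts of large batches, and Eq. (11) limits the cuts of small ones. Hölder's inequality combines them:
$$B=\sum_im_i^{2/3}m_i^{-2/3}\le\Big(\sum_im_i\Big)^{2/3}\Big(\sum_im_i^{-2}\Big)^{1/3}\le CN^{2/3}\ln^3N .$$
This proves the first bound in Eq. (9).

**Charging cuts to growth probabilities:** Consider a cut round of size $m$ that starts from $S_n$. Lemmas 7 and 2 give
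$$\frac1{4\nu\lambda m}\le Cr^4\ln r\;\omega_n,$$
and so $m\omega_n\ge c/\ln^9N$. Its partner added particles at $m/2$ times $n'<n$, each with $\bar\omega_{n'}\ge\omega_n$. These times contribute at least $c/\ln^9N$ to $\sum_{n'}\bar\omega_{n'}$. Different partners use disjoint times, so $B\le C\ln^9N\sum_n\bar\omega_n$. The additive term $\log_2N+2$ is absorbed because $\bar\omega_0\ge c$. This proves the second bound.

**Time and work:** Condition on the history before a round. By Lemmas 5 and 7, both $Z$ and $d$ are $\tilde O(1)$ except with probability $O(N^{-8})$. Equation (8), the number of rounds, and the sum of the batch sizes now give the high-probability bounds.

Lemma 5 also shows that every fixed moment of $Z$ is $\tilde O(1)$. Since $d\le2N$ always, the second moment of $d$ is $\tilde O(1)$ as well. By Cauchy–Schwarz, a round has conditional expected time $\tilde O(1)$ and work $\tilde O(m)$. The expected number of rounds is at most $CN^{2/3}\ln^3N+N\cdot O(N^{-7})$. Summing over the rounds gives the bounds in expectation. ∎

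**Speedup:** On any number $P\le N^{1/3}$ of processors, the algorithm runs in time $\tilde O(N/P)$. This is optimal up to logarithms, since merely writing the output takes time $N/P$.

**Faster growth of compact clusters:** The algorithm adapts to the cluster without being told any exponent. If $\omega_n\le C(n+1)^{-\theta}$ for all $n<N$, with $0<\theta<1$, then Eq. (9) gives parallel time $\tilde O(N^{1-\theta})$. The unproved scaling relation of Turkevich and Scher [18] predicts $\theta=1-1/D$, where $D$ is the fractal dimension. Under that hypothesis our time is $\tilde O(N^{1/D})$, which matches the scaling observed in Ref. [9].

**Sharpness:** A round marks only sites within distance $r+\rho$ of the previous cluster. If $R_n$ is the radius of $S_n$, the number of rounds is therefore at least $c(R_N-R_0)/\ln N$.

For $\mathcal N=\{e_1\}$ and $S_0=\{0\}$, the cluster is a segment that lengthens whenever its right end is hit. The end of a segment of $\ell$ sites has harmonic measure at least $c\ell^{-1/2}$ (Ref. [19], Sec. 2.4). The expected number of particles needed to reach length $\ell$ is thus $O(\ell^{3/2})$. By Markov's inequality, $R_N\ge cN^{2/3}$ with probability at least $1/2$.

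So the exponent $2/3$ cannot be lowered for this algorithm over all aggregation rules. It is also the exact exponent of the algorithm for any rule with $R_N=N^{2/3-o(1)}$, as Ref. [5] suggests for the rules studied there. We do not prove that suggestion, and we claim no lower bound for other algorithms.

## VIII. Conclusions

Square lattice DLA can be simulated with no systematic error, in nearly linear work, and in parallel time $N^{2/3}$ up to logarithms. The exponent in Kesten's bound on the length of the arms thus also bounds the amount of sequential computation needed to grow them.

We have not optimized the constants or the logarithmic factors, so we make no claim about practical speed at present cluster sizes. It remains open whether the parallel time can be bounded by the actual radius, up to logarithms, without a scaling hypothesis.

## Appendix: Square lattice Green function to arbitrary precision

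We show that $a(x)$ can be computed to within $2^{-j}$ in time polynomial in $j+\ln(2+|x|)$. By symmetry, assume that $h=|x_1|\ge|x_2|$ and $h\ge1$. Performing one integration in the Fourier representation gives [20]
$$a(x)=\frac2\pi\int_0^\pi\frac{1-e^{-hs(\theta)}\cos(x_2\theta)}{\sinh s(\theta)}\,d\theta,\qquad s(\theta)=2\operatorname{arsinh}\Big(\sin\frac\theta2\Big).$$

The function $s$ is analytic, with bounded derivative, in a complex neighborhood of $[0,\pi]$. On the interval itself $s(\theta)\ge c\theta$. The integrand is therefore $O(h)$, and omitting $[0,\theta_0]$ with $\theta_0=c2^{-j}/h$ changes the result by at most $2^{-j-1}$.

Fix a sufficiently small absolute constant $\eta>0$. For $0<t\le\pi$ and complex $\theta$ with $|\theta-t|\le\eta t$, we have
$$\operatorname{Re}s(\theta)\ge ct\ge|\operatorname{Im}\theta| .$$
Hence $|e^{-hs}\cos(x_2\theta)|\le1$ and $|\sinh s|\ge ct$. The integrand is analytic and $O(1/t)$ on this disk, uniformly in $x$.

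Divide $[\theta_0,\pi]$ into $O(j+\ln h)$ intervals, each with half-length at most $\eta t/2$, where $t$ is its midpoint. The disk around $t$ contains the Bernstein ellipse of parameter 2 for that interval. Integrating the Chebyshev interpolant of degree $\ell$ then has error $O(2^{-\ell})$ on each interval [21]. It suffices to take $\ell=O(j+\ln h)$. The nodes, weights, and elementary functions are needed to $O(j+\ln h)$ bits, and all can be computed in polynomial time.
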